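\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,tikz}
\numberwithin{equation}{section}
\def\C{\mathbf{C}}
\def\bC{\mathbf{\overline{C}}}
\def\H{\mathbf{H}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\PMod{\operatorname{PMod}}
\def\lk{\operatorname{lk}}
\def\tr{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{problem}{Problem}
\newtheorem*{theoremprime}{Theorem $\mathbf{1.1^\prime}$}
\title{The least positive entropy of a pure braid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that the entropy of a pure braid is either $0$ or at least
$\log(3+2\sqrt2)$, whatever the number of strands. This constant is attained.
The best previous bound was $\log(2+\sqrt5)$, proved by Song in 2005.
As applications we extend the exact value of Goldberg's constant $A_0$ to any
number of meromorphic functions with disjoint graphs, and we find the least
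dilatation in the level $2$ mapping class group of genus $2$.
\end{abstract}
\maketitle

\section{Introduction}

Song \cite{Song} proved that the positive entropies of pure braids are bounded
away from zero, independently of the number of strands.
Let $P$ be a set of $n\geq4$ points of the sphere $\bC$. Let $\PMod(P)$ be the
group of isotopy classes, relative to $P$, of orientation preserving
homeomorphisms of $\bC$ which fix every point of $P$. This is the pure braid
group on $n-1$ strands modulo its center. The \emph{entropy} $h(f)$ of
$f\in\PMod(P)$ is the infimum of the topological entropies of its
representatives. If $f$ is pseudo-Anosov with dilatation $\lambda$, then
$h(f)=\log\lambda$. Put
$$H_n=\inf\{h(f):h(f)>0\},\qquad
L_n=\inf\{h(f):f\text{ is pseudo-Anosov}\}.$$
Thus $L_n$ is the length of the shortest closed Teichm\"uller geodesic in the
moduli space of spheres with $n$ labeled points.

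The known estimates are
$$1.4436\approx\log(2+\sqrt5)\leq H_n\leq L_n<2.634 .$$
The lower bound is Song's, and the upper bound is due to Farb, Leininger and
Margalit \cite{FLM}. The braid $\sigma_1^2\sigma_2^{-2}$ shows that $H_n$ is at
most
$$h_0:=\log(3+2\sqrt2)\approx1.7627 .$$
For braids which may permute their strands the least entropy tends to zero;
see \cite{HS,TZ} for exact values. For pure braids the following question has
remained open.

\begin{problem}
What is the least positive entropy of a pure braid?
\end{problem}

In section \ref{main} we give the answer.

\begin{theorem}\label{T1}
For every $n\geq4$ we have $H_n=h_0$. In particular $L_n\geq h_0$, and
$L_4=L_5=L_6=h_0$.
\end{theorem}

We do not determine $L_n$ for $n\geq7$, nor whether $L_n>h_0$ for these $n$.

A \emph{multitwist} is a product, possibly empty, of powers of Dehn twists about
disjoint curves. The lower bound in Theorem \ref{T1} can be restated as follows.

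\begin{theoremprime}
An orientation preserving homeomorphism of the sphere with topological entropy
less than $h_0$ is isotopic to a multitwist relative to every finite set of its
fixed points.
\end{theoremprime}

A braid whose permutation has order $k$ therefore has entropy $0$ or at least
$h_0/k$. For example, the lower bound $\sqrt{2+\sqrt5}$ of Hirose and Kin
\cite{HK} for dilatations of palindromic braids improves to $1+\sqrt2$.

Our starting point is the work of Bergweiler and Eremenko \cite{BE} on a problem
of Goldberg \cite{Goldberg}. Let $\phi$ be holomorphic in the ring
$\{\rho<|z|<1\}$ and omit $0$ and $1$. Suppose that the image of a concentric
circle has non-zero and distinct indices about $0$ and $1$. Completing an
argument of Jenkins \cite{Jenkins}, they showed that the least possible $\rho$ is
$$A_0=\exp(-\pi^2/h_0)\approx0.0037016 .$$
Their proof combines the Schwarz Lemma with the gap between $2$ and $6$ in the
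absolute values of the traces of $\Gamma(2)$. This result concerns the four
functions $0,1,\infty,\phi$. We show that the same constant serves for any
number of functions. Meromorphic functions $\phi_1,\dots,\phi_n$ in a ring with
pairwise disjoint graphs have a \emph{monodromy}: the element of $\PMod(P)$,
defined up to conjugacy, which is traced by their values as $z$ goes once around
the ring.

\begin{theorem}\label{T2}
Let $\phi_1,\dots,\phi_n$, $n\geq4$, be meromorphic in $\{\rho<|z|<1\}$, with
pairwise disjoint graphs. If $\rho<A_0$, then their monodromy is a multitwist.
For no $n$ can $A_0$ be replaced by a larger number.
\end{theorem}

The relation between entropy and moduli of rings is studied in general by
J\"oricke \cite{Joricke}.

Lanier and Margalit \cite{LM}, following \cite{FLM}, asked for the least
dilatation in the level $2$ subgroup of the mapping class group of a closed
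surface of genus $g$. This is the subgroup acting trivially on homology modulo
$2$. We obtain the answer for $g=2$.

\begin{theorem}\label{T3}
The least dilatation of a pseudo-Anosov element of the level $2$ subgroup in
genus $2$ is $3+2\sqrt2$. In every genus $g\geq2$, this number is a lower bound
for the pseudo-Anosov elements of level $2$ which commute with a hyperelliptic
involution.
\end{theorem}

We now describe the proof of Theorem \ref{T1}. Forgetting points does not
increase entropy; in terms of Teichm\"uller spaces this is the Schwarz Lemma.
As in \cite{BE}, the gap in the traces then shows that a class with entropy less
than $h_0$ is a power of a twist relative to any four points. Goldberg's
condition on indices becomes a restriction on linking numbers
(section \ref{prelim}). This does not suffice, since a pseudo-Anosov class may
be trivial relative to every proper subset of $P$.

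In sections \ref{measures} and \ref{arc} we take a curve which minimizes the
product of the two invariant transverse measures, and find an arc which meets its
second image at most twice. The idea of cutting a shortest curve and its images
under $f$ and $f^2$ at their crossings comes from \cite{FLM} and is developed in
\cite{LM}. There the length is measured in one flat metric; the use of the
product makes our estimate sharp. In sections \ref{twists} and \ref{main} we use
the linking numbers to construct an invariant curve from this arc, which gives a
contradiction. Theorems \ref{T2} and \ref{T3} are proved in section \ref{appl}.

\section{Preliminaries and the case of four points}\label{prelim}

For the Nielsen--Thurston theory and for measured laminations we refer to
\cite{CB,FM,FLP}. We give $\Sigma=\bC\setminus P$ its complete hyperbolic metric
and write $\H$ for the upper half-plane. A closed path in $\Sigma$ is
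\emph{peripheral} if it can be shrunk to a point or into a puncture.
A \emph{curve} is a non-peripheral simple closed path. An \emph{arc} is a simple
path in $\Sigma$ joining two distinct punctures. Unless we draw them explicitly,
curves and arcs are taken to be geodesics. Geodesics have the least number of
crossings in their isotopy classes. Every bigon between two of them contains a
puncture in its interior, even if its vertices are punctures.

For $Q\subset P$, let $f_Q\in\PMod(Q)$ be the class obtained from $f$ by
forgetting the other points. A representative of $f$ also represents $f_Q$, so
\begin{equation}\label{forget}
h(f_Q)\leq h(f).
\end{equation}
We use the standard fact that $h(f)$ is the logarithm of the largest dilatation
of a pseudo-Anosov component of $f$, and is $0$ if there is no such component.

\begin{lemma}\label{reduce}
If $h(f)=0$, then $f$ is a multitwist. If $h(f)>0$, then there is $Q\subset P$
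such that $f_Q$ is pseudo-Anosov and $h(f_Q)=h(f)$.
\end{lemma}

\begin{proof}
Disjoint curves which divide $P$ in the same way are isotopic. Hence $f$
preserves each curve of its canonical reduction system, and each complementary
piece. Choose a piece, and let $Q$ consist of its punctures and of one point of
$P$ from each complementary disk of the piece. Then $f_Q$ is the component of $f$
on this piece. A periodic component is trivial, because a conformal automorphism
of the sphere with three fixed points is the identity. If all components are
trivial, then $f$ is a multitwist. Otherwise take a component of largest
dilatation.
\end{proof}

Let $|Q|=4$. Then $\PMod(Q)$ is the fundamental group of $\C\setminus\{0,1\}$,
which is $\Gamma(2)$. A matrix $A\equiv I\pmod 2$ acts linearly on the sphere
$(\R^2/\Z^2)/\{\pm1\}$, with the four half-periods as marked points. If
$|\tr A|=2$, the class is a power of a Dehn twist. Otherwise it is pseudo-Anosov
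with $\lambda+1/\lambda=|\tr A|$. Since $\tr A\equiv2\pmod4$, we then have
$|\tr A|\geq6$, as in \cite[Lemma 2.1]{BE}. Note that
\begin{equation}\label{six}
\log\lambda<h_0\quad\Longleftrightarrow\quad\lambda+1/\lambda<6
\qquad(\lambda\geq1).
\end{equation}
Thus Theorem $1.1'$ holds for sets of four points. We also recall that an element
of $\PMod(Q)$ which preserves a curve is a power of the twist about that curve.

Now let $P$ be arbitrary, and place one of its points at $\infty$. Join the
identity to a representative of $f$ by an isotopy $f_t$ of $\C$. For distinct
finite points $x,x'\in P$, the \emph{linking number} $\lk(x,x')$ is the index
about $0$ of the closed path $t\mapsto f_t(x)-f_t(x')$. These numbers are
symmetric and are determined by $f$ up to a common additive constant. They are
additive in $f$, and they do not change when other finite points are forgotten.

Let $T_\beta$ be the twist which rotates the bounded disk with boundary $\beta$
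once counterclockwise. For a multitwist $\prod T_\beta^{e_\beta}$ we have
\begin{equation}\label{lktwist}
\lk(x,x')=\mathrm{const}+\sum_{\beta\text{ encloses }x\text{ and }x'}e_\beta .
\end{equation}
If $s$ is an arc from $p$ to $q$, and $p,q,x$ are distinct finite points of $P$,
then
\begin{equation}\label{lkarc}
\lk(q,x)-\lk(p,x)=\text{the index of the closed path }f(s)-s\text{ about }x .
\end{equation}
Indeed, the map $(t,\zeta)\mapsto f_t(\zeta)-f_t(x)$ has no zeros on the
rectangle $[0,1]\times s$.

\begin{lemma}\label{triple}
Let $h(f)<h_0$. For any three distinct finite points $x,x',x''$ of $P$, at least
two of the numbers $\lk(x,x')$, $\lk(x,x'')$, $\lk(x',x'')$ are equal.
\end{lemma}

\begin{proof}
By \eqref{forget}, $f$ is a power of a twist relative to $\{x,x',x'',\infty\}$.
Apply \eqref{lktwist}.
\end{proof}

Equivalently, the path described by the cross-ratio of these four points cannot
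have non-zero and distinct indices about $0$ and $1$. This is Goldberg's
condition.

\section{Closed paths and transverse measures}\label{measures}

In this section and the next, $f\in\PMod(P)$ is pseudo-Anosov with dilatation
$\lambda$. Let $\mu$ and $\nu$ be its invariant measured geodesic laminations.
They have compact support in $\Sigma$ and no atoms. We write $\mu(\gamma)$ and
$\nu(\gamma)$ for the total transverse measures of a path $\gamma$. A closed
geodesic minimizes both in its free homotopy class. For every curve $c$ both
measures are positive, and
\begin{equation}\label{scale}
\mu(f(c))=\lambda\,\mu(c),\qquad \nu(f(c))=\lambda^{-1}\nu(c).
\end{equation}

If $s$ is an arc, let $\hat s$ be the curve bounding a twice punctured disk
around $s$. Each segment of a leaf in this disk separates the two punctures and
crosses $s$ once. Hence
\begin{equation}\label{double}
\mu(\hat s)=2\mu(s),\qquad\nu(\hat s)=2\nu(s).
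\end{equation}

The product $\mu(c)\nu(c)$ is constant on $f$-orbits of curves, and each orbit
contains a curve with $1\leq\mu(c)/\nu(c)\leq\lambda^2$. As $\mu$ and $\nu$ fill
$\Sigma$, only finitely many curves have $\mu+\nu$ below a given bound. So the
product attains its minimum. We fix a minimizing curve $c$ and rescale the two
measures so that
\begin{equation}\label{norm}
\mu(c)=\nu(c)=1 .
\end{equation}
We call a path $\gamma$ \emph{heavy} if $\mu(\gamma)\nu(\gamma)\geq1$.
Every curve is heavy. If a graph $G$ contains three heavy paths, no two of which
share a segment, then Cauchy's inequality gives
\begin{equation}\label{nine}
\mu(G)\,\nu(G)\geq9 .
\end{equation}
The next two lemmas supply heavy paths.

\begin{lemma}\label{heavy1}
Every non-peripheral closed path $\gamma$ is heavy.
\end{lemma}

\begin{proof}
Among the closed geodesics $\gamma'$ with $\mu(\gamma')\leq\mu(\gamma)$ and
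$\nu(\gamma')\leq\nu(\gamma)$ choose one of least hyperbolic length. It is
primitive, and it suffices to show that it is simple.

Otherwise cut it at a self-crossing, $\gamma'=\alpha\beta$. The loops $\alpha$
and $\beta$ are shorter than $\gamma'$, and $\alpha\beta^{-1}$ has a corner and
can be shortened. None of the three has larger measures than $\gamma'$, so all
three are peripheral. Since $\alpha\beta$ is hyperbolic, $\alpha$ and $\beta$ are
parabolic elements with different fixed points. After a conjugation in
$PGL_2(\R)$ we have
$$\alpha=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad t\neq0 .$$
Now $\tr(\alpha\beta^{-1})=2-2t=\pm2$ gives $t=2$. So $\alpha$ and $\beta$
generate $\Gamma(2)$. Then $\Sigma$ is covered by a surface of area $2\pi$,
which is impossible because $\Sigma$ has area $2\pi(n-2)>2\pi$.
\end{proof}

\begin{lemma}\label{heavy2}
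Let $a$ and $b$ be distinct oriented curves or arcs.

{\rm(i)} If $z\neq z'$ are crossings of $a$ and $b$ of the same sign, then a
closed path formed by a segment of $a$ and a segment of $b$, both with ends $z$
and $z'$, is heavy.

{\rm(ii)} If $a$ and $b$ are arcs with a common end $p$ which cross at $z$, then
the path formed by their segments between $p$ and $z$ is heavy.
\end{lemma}

\begin{proof}
(i) Lift the path to $\H$. It runs along a lift $\tilde a$ from $\tilde z$ to
$\tilde z'$, and then along a lift $\tilde b$ to $g\tilde z$, where $g$ is a
covering transformation. The line $\tilde b$ crosses $\tilde a$ and $g\tilde a$
at different points. So these two lines are distinct, and hence disjoint. In
particular $g\neq1$. Let $U$ be the half-plane to the left of $\tilde a$. As the
two crossings have the same sign, one of $U$ and $gU$ contains the other.

Suppose that $g$ is parabolic, say $g(\zeta)=\zeta\pm1$. Then the inclusion
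forces $\tilde a$ to be vertical. So $\tilde b$ is a semicircle of diameter
greater than $1$, and it crosses $g\tilde b$. This is impossible since $b$ is
simple. Thus $g$ is hyperbolic, and Lemma \ref{heavy1} applies.

(ii) A lift of the path consists of two different geodesic rays from one point.
So its ends are distinct parabolic points $\xi$ and $g\xi$. Take $\xi=\infty$,
with stabilizer generated by $\pi(\zeta)=\zeta+1$. The lower left entry of $g$ is
not zero, so $g\pi^m$ is hyperbolic for large $m$. To represent $g\pi^m$,
truncate our path at a small horocycle about $p$ which misses both laminations,
and close it up by winding along this horocycle. This does not increase the
measures. Apply Lemma \ref{heavy1}.
\end{proof}

\section{An arc which is disjoint from its image}\label{arc}

Throughout this section we assume that
$$\tau:=\lambda+1/\lambda<6 .$$

\begin{lemma}\label{onearc}
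We have $c=\hat s$ for an arc $s$ which is disjoint from $f(s)$.
\end{lemma}

\begin{proof}
Put $c'=f(c)$, so that $c'\neq c$. By \eqref{scale} and \eqref{norm},
$$\mu(c\cup c')\,\nu(c\cup c')=(1+\lambda)(1+1/\lambda)=\tau+2<9 .$$
So by \eqref{nine} the graph $c\cup c'$ cannot be divided into three heavy paths.

Let $D$ be a disk bounded by $c$. Since $f$ fixes $P$ pointwise, $c'$ bounds a
disk $D'$ with $D'\cap P=D\cap P$. The sets $D\setminus D'$ and $D'\setminus D$
contain no punctures, and hence no bigons. The number of crossings of $c$ and
$c'$ is even. It is not $0$, for then $c$ and $c'$ would be isotopic. It is not
$2$, for then all four complementary regions would be bigons.

If there are at least six crossings, then three of them have the same sign,
because the signs alternate along $c$. These three points divide each of $c$ and
$c'$ into three segments. Pairing the segments with the same ends, we obtain
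three heavy paths by Lemma \ref{heavy2}(i), a contradiction.

So there are four crossings. The two segments of $c'$ in $D$ cut off bigons
$B_1,B_3$, and the two segments outside $D$ cut off bigons $B_2,B_4$. Cyclically
consecutive bigons share a vertex, and every edge of $c\cup c'$ belongs to exactly
one bigon. Each bigon contains a puncture. The two remaining regions are
therefore $D\setminus D'$ and $D'\setminus D$.

Suppose that two consecutive bigons contain at least two punctures each. Then
their two boundaries, and the boundary of the union of the other two bigons, are
three non-peripheral closed paths. This is again impossible. Hence either $B_1$
and $B_3$, or $B_2$ and $B_4$, contain exactly one puncture each. Replacing $D$
by the other disk if necessary, we may assume the former.

Then $D$ and $D'$ are twice punctured disks, so $c=\hat s$ for an arc $s$. We can
draw $s$ from $B_1$ to $B_3$ through $D\setminus D'$, and $f(s)$ from $B_1$ to
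$B_3$ through $D'\setminus D$, so that they do not cross.
\end{proof}

Let $p$ and $q$ be the ends of $s$, and let $s_j=f^j(s)$, oriented from $p$ to
$q$. These arcs are distinct, and consecutive ones are disjoint. The arcs $s_j$
and $s_{j+1}$ divide the sphere into two open disks. Let $\Omega_j$ be the disk
to the left of $s_j$, and so to the right of $s_{j+1}$, and let $\Omega_j'$ be
the other one. The sets
$$X=\Omega_j\cap P,\qquad Y=\Omega_j'\cap P$$
are non-empty. They do not depend on $j$, because $f$ preserves orientation and
fixes $P$ pointwise.

Cut the sphere along $s_0$ to obtain a disk $\Delta$. The arcs
$$a=s_1,\qquad b=s_{-1}$$
are cross-cuts of $\Delta$ from $p$ to $q$. The points of $X$ lie to the right of
$a$ and to the left of $b$. The points of $Y$ lie to the left of $a$ and to the
right of $b$. Therefore
\begin{equation}\label{empty}
\parbox{0.8\textwidth}{a component of $\Delta\setminus(a\cup b)$ which lies to the
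left of both arcs, or to the right of both arcs, contains no puncture.}
\end{equation}
This applies to the two \emph{outer} components, those adjacent to $s_0$. It also
applies to any component reached from an outer one by crossing two edges.

\begin{lemma}\label{twice}
The arcs $a$ and $b$ cross once or twice. They bound a chain of two or three
bigons, lying alternately on the two sides of $a$, and these bigons contain all
points of $X\cup Y$.
\end{lemma}

\begin{proof}
Draw $a$ as a horizontal segment, with $p=0$, the crossings at $1,\dots,k$, and
$q=k+1$. Then $b$ consists of $k+1$ disjoint arches, alternately above and below
$a$. The points strictly between the ends of an arch are joined in pairs by
arches on the same side. So the ends of every arch have opposite parity. Thus $b$
visits odd and even points alternately, and crossings of equal parity have equal
signs.

Suppose that $b$ visits two crossings $z<z'$ of equal parity in this order. Cut
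both arcs at $z$ and $z'$, and pair the first, the second and the third segments.
By Lemma \ref{heavy2} we obtain three heavy paths. But \eqref{scale},
\eqref{double} and \eqref{norm} give
$$\mu(a\cup b)=\nu(a\cup b)=\tau/2<3,$$
contradicting \eqref{nine}. So $b$ visits the odd crossings in decreasing order,
and likewise the even ones.

If $k\geq4$ is even, then $b$ begins with $0,\,k-1,\,k,\,k-3$. Its first and
third arches lie on the same side of $a$ and have interlaced ends, which is
impossible.

If $k\geq3$ is odd, then $b$ visits $0,\,k,\,k-1,\dots,1,\,k+1$ in this order.
The arch from $k-1$ to $k-2$ lies directly inside the arch from $0$ to $k$. The
bigon which it bounds is reached from an outer component by crossing these two
arches. By \eqref{empty} it contains no puncture, which is also impossible.

Hence $k\leq2$, and by parity $b$ visits $0,1,\dots,k+1$ in increasing order. The
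components of $\Delta\setminus(a\cup b)$ are the two outer ones and $k+1$ bigons.
Finally $k\neq0$, since $X$ and $Y$ are non-empty and lie on different sides
of $a$.
\end{proof}

\section{A lemma on multitwists}\label{twists}

In this section we work on any sphere with at least four punctures.

\begin{lemma}\label{once}
Let $\varphi=\prod_{\beta\in M}T_\beta^{e_\beta}$, where $M$ is a set of distinct
disjoint curves and all $e_\beta\neq0$. If an arc $u$ does not cross
$\varphi(u)$, then $u$ crosses each curve of $M$ at most once.
\end{lemma}

\begin{proof}
Suppose not. Follow $u$ from one of its ends $p$, and let $\beta$ be the first
curve of $M$ encountered which $u$ crosses $m\geq2$ times in all. Let $B$ be a
lift of $\beta$ to $\H$. Number the lifts of $u$ which cross $B$ as $U_j$,
$j\in\Z$, in their order along $B$, so that $U_0\cap B$ projects to the first
crossing of $u$ with $\beta$. A generator $g$ of the stabilizer of $B$ satisfies
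$gU_j=U_{j+m}$. The lifts of the curves of $M$ divide $\H$ into regions. Let $R$
and $R'$ be the two regions adjacent to $B$, where $U_0$ arrives at $B$ from $R$.

Follow $U_j$ from $B$ into $R$. Either it stays in $R$ and ends at a parabolic
point, or it leaves $R$ through a boundary line. Let $I_j\subset\partial\H$ be
this point in the first case. In the second case let $I_j$ be the closed interval
which this line separates from $R$. Define $J_j$ in the same way using $R'$. Any
two of the sets $I_j$ are equal or disjoint, and the same holds for the $J_j$.
Order the two sides of $B$ on $\partial\H$ in the direction of increasing $j$.
As the $U_j$ are disjoint, we have
$$I_j\leq I_{j+1},\qquad J_j\leq J_{j+1},\qquad J_j<gJ_j=J_{j+m}.$$

We claim that
\begin{equation}\label{strict}
I_{-1}<I_0<I_1 .
\end{equation}
The segment $U_0\cap R$ projects to a segment of $u$ which starts either at $p$
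or on a curve of $M$ crossed only once by $u$. So if $I_j=I_0$, then $U_j\cap R$
projects to the same segment. A covering transformation taking $U_0\cap R$ to
$U_j\cap R$ then preserves both $B$ and $I_0$. It must be the identity, so $j=0$.
This proves \eqref{strict}.

Take the lift of $\varphi$ which is the identity on $R$ outside the twisting
annuli. It maps each $I_j$ to itself. On $R'$, outside the twisting annuli, it
agrees with $g^e$, where $|e|=|e_\beta|$. Reversing the numbering if necessary,
we may assume that $e>0$. So for every $j$ some lift of the geodesic $\varphi(u)$
joins a point of $I_j$ to a point of $J_{j+em}$. This lift crosses none of the
$U_i$.

Taking $j=0$ and $i=1$, we obtain $J_{em}\leq J_1$ from \eqref{strict}. Taking
$j=-1$ and $i=0$, we obtain $J_{em-1}\leq J_0$. Since $em\geq2$, this gives
$$J_{em}\leq J_1\leq J_{em-1}\leq J_0,$$
which contradicts $J_0<J_m\leq J_{em}$.
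\end{proof}

\section{Proof of Theorem \ref{T1}}\label{main}

\begin{proof}[Proof of the lower bound]
Suppose that $0<h(f)<h_0$ for some $f\in\PMod(P)$, and take $P$ as small as
possible. By Lemma \ref{reduce} and \eqref{forget}, $f$ is pseudo-Anosov, and
$f_Q$ is a multitwist for every proper subset $Q$ of $P$. By \eqref{six} the
results of section \ref{arc} apply, and we use the notation introduced there. We
will show that $f$ preserves a curve, which is a contradiction.

Let $B_1,B_2$ and possibly $B_3$ be the bigons of Lemma \ref{twice}, numbered
from $p$. Conjugating $f$ by a reflection if necessary, we may assume that $B_1$
lies to the right of $a$. Put $X_1=B_1\cap P$.

Let $V$ be a small horodisk about $p$, with $p$ included. Choose a representative
of $f$ such that $f(s_{-1})=s_0$, $f(s_0)=s_1$ and $f(V)=V$. Then
$f(\Omega_{-1})=\Omega_0$ and $f(\Omega'_{-1})=\Omega'_0$. Let $\gamma$ be a
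simple closed path in the disk $B_1\cup V$, parallel to its boundary. It
separates $X_1\cup\{p\}$ from the remaining punctures, among which are $q$ and
the points of $Y$. So $\gamma$ is not peripheral.

Since $B_1\subset\Omega_{-1}\cap\Omega_0$, both $\gamma$ and $f(\gamma)$ lie in
the disk
$$E=\Omega_0\cup V,\qquad E\cap P=X\cup\{p\}.$$
It suffices to show that they are freely homotopic in $E\setminus P$. We
distinguish two cases.

\smallskip
\noindent\emph{Case $1$: there are two bigons.}
Then $X_1=X$, so $\gamma$ and $f(\gamma)$ both enclose all punctures of $E$. Both
are parallel to the boundary of $E$, and we are done.

\smallskip
\noindent\emph{Case $2$: there are three bigons.}
Then $B_2\cap P=Y$, and $X$ is the disjoint union of the non-empty sets $X_1$ and
$X_2=B_3\cap P$. Choose $y\in Y$ and put
$$Q=X\cup\{p,y\},\qquad Q'=Q\cup\{q\}.$$
The inclusion of $E\setminus P$ in $\bC\setminus Q$ is a homotopy equivalence. So
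it is enough to prove that $f_Q$ preserves the class of $\gamma$.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}
\draw (0,0)--(9,0);
\draw[thick] (0,0) arc(180:360:1.5 and 1) arc(180:0:1.5 and 1)
 arc(180:360:1.5 and 1);
\fill (0,0) circle(1.5pt) node[left]{$p$};
\fill (9,0) circle(1.5pt) node[right]{$q$};
\fill (4.5,.45) circle(1.5pt) node[right]{$y$};
\node at (1.5,-.5){$X_1$}; \node at (7.5,-.5){$X_2$};
\node at (7.5,.25){$a$}; \node at (7.5,-1.3){$b$};
\draw[dashed] (0,0)..controls(1,1.3) and (3,1.5)..(4.5,.45);
\draw[dashed] (0,0)..controls(-.6,-2.2) and (4.3,-2.2)..(4.5,.45);
\node at (2,1.35){$u_0$}; \node at (4.1,-1.3){$u_{-1}$};
\end{tikzpicture}
\caption{Case 2, drawn in the disk $\Delta$.}\label{fig}
\end{center}
\end{figure}

For $j=-1,0$, let $u_j$ be an arc from $p$ to $y$ in $\Omega_j'$, and $w_j$ an arc
from $q$ to $y$ in $\Omega'_j$. As $y$ is the only point of $Q'$ in $\Omega_j'$,
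these arcs are unique up to isotopy relative to $Q'$. Hence $f_{Q'}$ takes
$u_{-1}$ to $u_0$, and $w_{-1}$ to $w_0$.

The disks $\Omega'_{-1}$ and $\Omega'_0$ are obtained by joining $B_2$ to the two
different outer components. We can therefore draw $u_{-1}$ and $u_0$ disjointly,
as in Figure \ref{fig}, and their union separates $X_1$ from $X_2\cup\{q\}$.
Similarly $w_{-1}\cup w_0$ separates $X_2$ from $X_1\cup\{p\}$.

We now compute linking numbers, with $y=\infty$ and the normalization
$\lk(p,q)=0$. Let $x\in X_2$. Relative to $\{p,q,x,y\}$ the arcs $u_{-1}$ and
$u_0$ are isotopic. So relative to this set $f$ is a power of the twist about a
curve separating $\{p,y\}$ from $\{q,x\}$. By \eqref{lktwist} we get
$\lk(p,x)=0$. In the same way, the arcs $w_j$ show that $\lk(q,x)=0$ for
$x\in X_1$.

Moreover, $X$ lies in the bounded disk $\Omega_0$ with boundary $s_0\cup s_1$. So
by \eqref{lkarc} the difference $\lk(p,x)-\lk(q,x)$ has the same value
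$\varepsilon=\pm1$ for all $x\in X$. Thus for $x_1\in X_1$ and $x_2\in X_2$,
\begin{equation}\label{values}
\lk(p,x_1)=\varepsilon,\quad\lk(p,x_2)=0,\qquad
\lk(q,x_1)=0,\quad\lk(q,x_2)=-\varepsilon .
\end{equation}
Lemma \ref{triple}, applied to $p,x_1,x_2$, gives
$\lk(x_1,x_2)\in\{0,\varepsilon\}$. Applied to $q,x_1,x_2$, it gives
$\lk(x_1,x_2)\in\{0,-\varepsilon\}$. Hence
\begin{equation}\label{zero}
\lk(x_1,x_2)=0 .
\end{equation}

Since $q\notin Q$, the class $f_Q$ is a multitwist. It takes $u_{-1}$ to the
disjoint arc $u_0$. These arcs are not isotopic relative to $Q$, because their
union separates $X_1$ from $X_2$. By Lemma \ref{once}, the geodesic in the class
of $u_{-1}$ crosses each twisting curve at most once. So the twisting curves which
it crosses are exactly those separating $p$ from $y$. Call them
$\beta_1,\dots,\beta_r$ in their order from $p$, and let $e_1,\dots,e_r\neq0$ be
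their exponents. We have $r\geq1$, since the arc is not invariant.

These curves are distinct and non-peripheral. They therefore divide $X$ into
non-empty sets $G_0,\dots,G_r$, numbered from $p$. Every other twisting curve
encloses points of only one $G_i$, and does not enclose $p$. So \eqref{lktwist}
gives, with a constant $C$,
\begin{align}
\lk(p,x)&=C+e_{i+1}+\dots+e_r&&\text{for }x\in G_i,\label{first}\\
\lk(x,x')&=\lk(p,x')&&\text{for }x\in G_i,\ x'\in G_{i+1}.\label{second}
\end{align}
By \eqref{values} and \eqref{first}, the sets $G_0,\dots,G_r$ are contained
alternately in $X_1$ and in $X_2$. If $G_i\subset X_2$ and $G_{i+1}\subset X_1$,
then \eqref{values}, \eqref{zero} and \eqref{second} give $0=\varepsilon$. It
follows that $r=1$, $G_0=X_1$ and $G_1=X_2$.

The curve $\beta_1$ is invariant under $f_Q$. So it crosses each of $u_{-1}$ and
$u_0$ once, and it separates $X_1\cup\{p\}$ from $X_2\cup\{y\}$. These properties
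determine a curve up to isotopy relative to $Q$. Indeed, such a curve consists of
one cross-cut in each of the two disks bounded by $u_{-1}\cup u_0$, and each
cross-cut leaves all punctures of its disk on a prescribed side. The path
$\gamma$ has the same properties. So $\gamma$ is isotopic to $\beta_1$ relative
to $Q$, and its class is preserved by $f_Q$. This finishes Case 2.

We have shown that $H_n\geq h_0$. Together with Lemma \ref{reduce}, this also
proves Theorem $1.1'$.
\end{proof}

\begin{proof}[Proof of sharpness]
The matrix
$$A=\begin{pmatrix}5&2\\2&1\end{pmatrix}$$
induces a pseudo-Anosov map of the sphere $(\R^2/\Z^2)/\{\pm1\}$ with dilatation
$3+2\sqrt2$, and it fixes the four half-periods. The equation $Ax=-x$ has
$\det(A+I)=8$ solutions on the torus. Four of them are the half-periods, and the
other four give two more fixed points on the sphere. Marking none, one or both of
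these, we obtain $L_4=L_5=L_6=h_0$.

For any $n>4$, replace one of the four half-periods by a disk containing $n-3$
marked points, on which the map is the identity. The resulting class has entropy
$h_0$. So $H_n=h_0$ for all $n\geq4$.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{appl}

\begin{proof}[Proof of Theorem \ref{T2}]
We use two classical facts about the Teichm\"uller metric $\frac12\log K$. First,
a holomorphic map from $\H$, with the metric
$|d\zeta|/(2\operatorname{Im}\zeta)$, to a Teichm\"uller space does not increase
distances; see \cite{Royden,Hubbard}. Second, a pseudo-Anosov class $f$ moves every
point of the Teichm\"uller space by at least $h(f)$; see \cite{Bers}.

We may assume that $\rho>0$. Suppose that the monodromy $f$ is not a multitwist.
By Lemma \ref{reduce} we may discard some of the functions and assume that $f$ is
pseudo-Anosov. The ring is the quotient of $\H$ by $\zeta\mapsto\kappa\zeta$,
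where $\log\kappa=2\pi^2/\log(1/\rho)$. The functions $\phi_j$ define a
holomorphic map $F$ from $\H$ to the Teichm\"uller space of the punctured sphere,
with $F(\kappa\zeta)=f\cdot F(\zeta)$. Taking $\zeta=i$ and using Theorem
\ref{T1}, we obtain
$$h_0\leq h(f)\leq\frac12\log\kappa=\frac{\pi^2}{\log(1/\rho)} .$$
This means that $\rho\geq A_0$.

Now let $A_0<\rho<1$. The extremal function of \cite[section 2]{BE} is
holomorphic in $\{A_0<|z|<1\}$, omits $0$ and $1$, and corresponds to a
hyperbolic element of $\Gamma(2)$. Restrict it to a relatively compact concentric
ring and rescale. This gives a function $\phi$ with the same properties in
$\{\rho<|z|<1\}$ which is bounded away from $0$. Take the functions
$0,1,\infty,\phi$ and $n-4$ distinct small non-zero constants. By \eqref{forget}
their monodromy has positive entropy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Represent the surface as a double cover of the sphere, branched over a set $P$ of
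$2g+2$ points. By the theorem of Birman and Hilden \cite[section 9.4]{FM}, the
centralizer of the hyperelliptic involution, modulo this involution, is the
mapping class group of the sphere with the unordered marked set $P$.
Pseudo-Anosov classes correspond to pseudo-Anosov classes with the same
dilatation.

The homology of the surface modulo $2$ is naturally the space of subsets of $P$
of even cardinality, modulo passage to the complement. As $|P|\geq6$, only the
trivial permutation acts trivially on this space. So the level $2$ elements of
the centralizer are exactly the lifts of the elements of $\PMod(P)$. Theorem
\ref{T1} gives the lower bound. For $g=2$ the centralizer is the whole mapping
class group, and $L_6=h_0$ shows that the bound is attained.
\end{proof}

\end{document}
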